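\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, bbm}
\usepackage[a4paper]{geometry}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}{Assumption}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\PR}{\mathcal{P}(\R)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\st}{\leq_{\mathrm{st}}}
\newcommand{\mg}{\mathrm{mg}}
\newcommand{\crps}{\mathrm{crps}}
\newcommand{\Sbar}{\overline{\mathrm{CRPS}}}
\newcommand{\Rbar}{\overline{R}}
\newcommand{\MCB}{\mathrm{MCB}}
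\newcommand{\DSC}{\mathrm{DSC}}
\newcommand{\UNC}{\mathrm{UNC}}
\newcommand{\DIST}{\mathrm{DIST}}
\newcommand{\MCBbar}{\overline{\mathrm{MCB}}}
\newcommand{\DSCbar}{\overline{\mathrm{DSC}}}
\newcommand{\UNCbar}{\overline{\mathrm{UNC}}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\ISO}{\mathrm{ISO}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\QS}{\mathrm{QS}}

\begin{document}

\title{Auto-calibration and consistent decompositions \\ of the mean continuous ranked probability score}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decompositions of the mean continuous ranked probability score (crps) attribute predictive performance to miscalibration (MCB), discrimination (DSC), and uncertainty (UNC). The Candille--Talagrand decomposition measures departures from auto-calibration but degenerates on data, and the isotonicity-based decomposition of Arnold, Walz, Ziegel and Gneiting therefore settles for a weaker notion of calibration. We show that this compromise can be avoided. We construct a stratification-based decomposition with nonnegative components, in which MCB vanishes exactly under auto-calibration and DSC vanishes exactly under independence. Its empirical version is strongly consistent under first moment conditions, and it converges at the optimal rate $n^{-1/2}$ under mild tail conditions. For bounded outcomes, MCB controls the distance to auto-calibration, with a modulus that no decomposition estimable at a polynomial rate can improve. A variant converges to the Candille--Talagrand decomposition itself. We also give a necessary and sufficient condition for the consistency of the isotonicity-based decomposition.
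\end{abstract}

\section{Introduction} \label{sec:intro}

A predictive distribution $F$ for a real-valued outcome $Y$ is \textit{auto-calibrated} if the conditional law of $Y$ given $F$ is $F$. Users of such a forecast can take all of its statements at face value. Overall performance is commonly measured by the mean $\Sbar$, over $n$ forecast cases, of the continuous ranked probability score
\[
\crps(F,y) = \int_\R \big( F(z) - \one\{y \le z\} \big)^2 \diff z,
\]
and one would like to know how much of this mean is due to a lack of calibration. Since \citet{Murphy}, the customary answer has been a decomposition
\[
\Sbar = \MCBbar - \DSCbar + \UNCbar
\]
into miscalibration, discrimination, and uncertainty components.

For binary outcomes, isotonic regression provides a satisfactory decomposition \citep{CORP}. The real-valued case is harder. The decomposition of \citet{CT} targets auto-calibration, but it assigns the entire score to $\MCBbar$ as soon as the forecasts are pairwise distinct. \citet{AWGZ} proposed an alternative based on isotonic distributional regression \citep[IDR;][]{IDR}. Their main result, Theorem 4.4, shows that its population miscalibration component vanishes if, and only if, the forecast is isotonically calibrated, which is weaker than auto-calibration.\footnote{We use the numbering of the November 2023 version, arXiv:2311.14122.} In their Section 4.1 they state that any decomposition which characterizes auto-calibration in this way has to be degenerate.

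In this article we construct a decomposition that characterizes auto-calibration and is nondegenerate in a strong sense. We divide the forecasts into a random number of strata, recalibrate monotonically within each stratum, and average. The resulting components vanish under exactly the same conditions as the Candille--Talagrand components. Yet their empirical versions are consistent for every joint law with first moments, and the rate is $n^{-1/2}$ under tail conditions alone, with no assumption on the smoothness, dimension, or ordering of the forecasts (Theorem \ref{thm:main}). A slowly growing number of strata recovers the Candille--Talagrand decomposition (Corollary \ref{cor:CT}). On the unit interval, the mean squared distance from $F$ to an auto-calibrated forecast is at most of order $1/\log^2(1/\MCB)$ (Theorem \ref{thm:dist}). Both the rate and this modulus are optimal (Theorem \ref{thm:opt}). The isotonicity-based decomposition, in comparison, is consistent precisely when the law of the forecast has no essential antichain (Theorem \ref{thm:ISO}).

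To our knowledge, no decomposition with these properties has been available. \citet{DP} develop inference for point forecasts under linear recalibration, and note that the asymptotics of isotonic decompositions remain unclear. For classifiers, \citet{Resin} uses class-wise isotonic regression, and \citet{Popordanoska} estimate score components by kernel smoothing. Dependence measures akin to the Candille--Talagrand discrimination component can be estimated by nearest neighbors \citep{AC}. The kernel calibration errors of \citet{Widmann} characterize auto-calibration and can be estimated at rate $n^{-1/2}$, but they are not components of a score. For binary outcomes, \citet{Rossellini} and \citet{Bairaktari} construct calibration errors that can be estimated at or near this rate and that bound losses in decision problems.

We draw on several existing ideas. Grouping similar forecasts was suggested by \citet{CT}, and the Voronoi cells of random prototypes are a known device for universally consistent classification \citep{GW}. Our distance to auto-calibration adapts that of \citet{BGHN}, and our lower bounds adapt the packing and birthday argument of \citet{GHR}.

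Section \ref{sec:previous} recalls the earlier decompositions and settles the consistency of the isotonicity-based one. Section \ref{sec:empirical} introduces the new decomposition, Section \ref{sec:population} contains the main results, and Section \ref{sec:discussion} discusses limitations. Proofs and examples are in Appendices \ref{app:ISO} to \ref{app:examples}.

\section{Previously proposed decompositions} \label{sec:previous}

\subsection{Preliminaries} \label{sec:prelim}

Let $\PR$ be the set of distributions on $\R$ with a finite mean, identified with their cumulative distribution functions (cdfs). We use the Cram\'er metric
\[
d(G,H) = \Big( \int (G(z) - H(z))^2 \diff z \Big)^{1/2}.
\]
The map $G \mapsto G - \one_{[0,\infty)}$ embeds $\PR$ isometrically into $L^2(\R)$. Thus $\PR$ is separable, and its Borel sets are generated by the evaluations $G \mapsto G(z)$. We write $G \st H$ if $G \ge H$ pointwise.

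The joint law of $(F,Y)$ is denoted by $P$, the law of $F$ by $\mu$, the cdf of $Y$ by $F_\mg$, and the conditional cdf of $Y$ given $F$ by $Q$. The following condition, which is Assumption 4.1 of \citet{AWGZ}, is in force throughout.

\begin{assump} \label{assump}
Both $\E |Y|$ and $\E \int |x| \diff F(x)$ are finite.
\end{assump}

Each decomposition below has the uncertainty component $\UNC_0 = \E\,\crps(F_\mg,Y) = \int F_\mg (1 - F_\mg) \diff z$. It is determined by a score after recalibration, $R_\bullet = R_\bullet(P)$, through
\begin{equation} \label{eq:components}
\MCB_\bullet = \E\,\crps(F,Y) - R_\bullet, \qquad \DSC_\bullet = \UNC_0 - R_\bullet.
\end{equation}
A bar indicates the empirical version, in which $P$ is replaced by the empirical law $P_n$ of the data $(F_1,Y_1), \dots, (F_n,Y_n)$. In statements about sampling, the data are independent draws from $P$ unless we say otherwise.

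The desiderata $(E_1), \dots, (E_5)$ and $(P_1), \dots, (P_5)$ of \citet{AWGZ} concern the empirical and the population level, respectively. At both levels, the decomposition should be exact $(E_1, P_1)$, have nonnegative components $(E_2, P_2)$, assign no discrimination to a static forecast $(E_4, P_4)$, and have an uncertainty component that depends on the outcomes only $(E_5, P_5)$. Property $(P_3)$ asks that $\MCB = 0$ characterize a notion of calibration. Property $(E_3)$ is nondegeneracy, which we take to mean that pairwise distinct forecasts force neither $\MCBbar = 0$ nor $\MCBbar = \Sbar$. This is a weak demand, as it can be met by averaging a degenerate and a nondegenerate decomposition. We therefore also ask for \textit{consistency}, that is, for the convergence of the empirical components to the population components.

We rely on the elementary scores of \citet{Ehm}. For a level $\alpha \in (0,1)$, a decision $a \in \{0,1\}$, and a binary outcome $\xi$, let $e_\alpha(a,\xi) = (\xi - \alpha)(\xi - a) \in [0,1]$. Direct integration gives
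\begin{align}
(p - \xi)^2 & = 2 \int_0^1 e_\alpha(\one\{p \ge \alpha\}, \xi) \diff \alpha, && p \in [0,1], \label{eq:BS} \\
(\one\{y \le x\} - \alpha)(x - y) & = \int e_\alpha(\one\{x \le z\}, \one\{y \le z\}) \diff z, && x, y \in \R. \label{eq:QS}
\end{align}
With $\xi_z = \one\{Y \le z\}$, it follows that
\begin{equation} \label{eq:crps}
\crps(F,Y) = 2 \iint e_\alpha(\one\{F(z) \ge \alpha\}, \xi_z) \diff \alpha \diff z.
\end{equation}
If $\xi$ has mean $p$, the better of the two constant decisions has expected score $u_\alpha(p) = \min\{\alpha(1-p), (1-\alpha)p\}$, and $2\int_0^1 u_\alpha(p) \diff \alpha = p(1-p)$.

\subsection{Four decompositions and their properties}

The Candille--Talagrand (CT) decomposition uses $R_\CT = \E\,\crps(Q,Y)$. Every forecast $G$ that is a function of $F$ satisfies
\begin{equation} \label{eq:pythagoras}
\E\,\crps(G,Y) = R_\CT + \E\, d(G,Q)^2.
\end{equation}
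Hence $\MCB_\CT = \E\, d(F,Q)^2$ vanishes if, and only if, $F$ is auto-calibrated, and $\DSC_\CT = \E\, d(F_\mg,Q)^2$ vanishes if, and only if, $F$ and $Y$ are independent.

The isotonicity-based (ISO) decomposition replaces $Q$ by the isotonic conditional law of \citet{ICL}. This is the best forecast that is an increasing function of $F$ with respect to $\st$. The Brier score based (BS) decomposition uses, for each $z$, the increasing function of $F(z)$ that minimizes the expected score at \eqref{eq:BS}. The quantile score based (QS) decomposition uses, for each $\alpha$, an increasing function of $F^{-1}(\alpha)$ that minimizes the expected score at \eqref{eq:QS}. The minimal scores are then integrated as in \eqref{eq:crps}. By Theorem 4.4 and Corollary 4.6 of \citet{AWGZ}, all components are nonnegative and
\[
\MCB_\CT \ge \MCB_\ISO \ge \max\{\MCB_\BS, \MCB_\QS\}.
\]

\subsection{Consistency of the isotonicity-based decomposition}

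\citet[Section 3.2]{AWGZ} observe that IDR overfits if few of the forecasts are stochastically ordered. The following result identifies exactly when this effect persists in large samples. We call a Borel set $C \subseteq \PR$ an \textit{essential antichain} if $\mu(C) > 0$ and
\[
\prob(F \in C, \, F' \in C, \, F \st F') = 0,
\]
where $F'$ is an independent copy of $F$.

\begin{thm} \label{thm:ISO}
For a given law $\mu$ of the forecast, the following are equivalent.
\begin{itemize}
\item[(i)] There is no essential antichain.
\item[(ii)] For every $P$ with marginal $\mu$, $\MCBbar_\ISO \to \MCB_\ISO$ almost surely.
\item[(iii)] For the auto-calibrated $P$ with marginal $\mu$, $\MCBbar_\ISO \to 0$ in probability.
\end{itemize}
\end{thm}

Related conditions govern uniform laws of large numbers for lower sets in Euclidean space \citep{Steele, Wright}. Appendix \ref{app:examples} gives examples on both sides of the criterion, as well as a miscalibrated forecast with $\MCB_\ISO = 0$. Thus the isotonicity-based decomposition can report miscalibration that is absent, and it can miss miscalibration that is present, however large the sample.

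\section{Empirical stratification-based decomposition} \label{sec:empirical}

\subsection{Definition}

In \eqref{eq:crps}, the forecast enters through the decision rule $F(z) \ge \alpha$. We allow this rule to be corrected by moving either the level or the threshold, which leads to the class
\[
\DD_{z,\alpha} = \big\{ \{G : G(z) \ge \beta\} : \beta \in \R \big\} \cup \big\{ \{G : G(t) \ge \alpha\} : t \in \R \big\}
\]
of subsets of $\PR$. It is a union of two chains, and it contains $\emptyset$ and $\PR$. For a finite Borel partition $\pi$ of $\PR$, we allow a separate correction in each cell. That is, we let $\A_{z,\alpha}(\pi)$ consist of the sets $\bigcup_{C \in \pi} (C \cap D_C)$ with $D_C \in \DD_{z,\alpha}$, and we put
\begin{equation} \label{eq:r}
r_{z,\alpha}(P;\pi) = \inf_{A \in \A_{z,\alpha}(\pi)} \E_P\, e_\alpha(\one_A(F), \xi_z), \qquad
R(P;\pi) = 2 \iint r_{z,\alpha}(P;\pi) \diff \alpha \diff z.
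\end{equation}
By dominated convergence, the infimum is unchanged if $\beta$ and $t$ are restricted to be rational, which ensures measurability. It is also unchanged if monotone limits of the sets in either chain are admitted. Unlike in binning, the forecasts in a cell are not merged, and the original rule always remains available.

Given \textit{anchors} $X_1, \dots, X_m \in \PR$, let $\pi(X_1, \dots, X_m)$ be the partition that assigns each $G$ to its nearest anchor with respect to $d$, with ties going to the smallest index. We draw the anchors from the issued forecasts, with replacement, and we let their number $K$ be random with
\begin{equation} \label{eq:K}
\prob(K = m) = \frac{k}{m(m+1)}, \qquad m = k, k+1, \dots
\end{equation}
Here $k \in \N$ is the minimal number of anchors, and $k = 1$ suffices for our main results. The mean score after recalibration is
\begin{equation} \label{eq:Rbar}
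\Rbar_k = \sum_{m \ge k} \frac{k}{m(m+1)} \, \frac{1}{n^m} \sum_{i_1, \dots, i_m = 1}^n R\big(P_n; \pi(F_{i_1}, \dots, F_{i_m})\big).
\end{equation}
With $\MCBbar_k = \Sbar - \Rbar_k$ and $\DSCbar_k = \UNCbar_0 - \Rbar_k$, we obtain the \textit{stratification-based decomposition}
\begin{equation} \label{eq:ST}
\Sbar = \MCBbar_k - \DSCbar_k + \UNCbar_0.
\end{equation}
The law at \eqref{eq:K} balances two needs. Its tail is heavy enough for every resolution to receive substantial weight, and light enough for $\E \sqrt{K}$ to be finite, which limits overfitting.

\begin{prop} \label{prop:empirical}
For every $k \in \N$, the decomposition at \eqref{eq:ST} satisfies $(E_1), \dots, (E_5)$.
\end{prop}

\begin{proof}
Properties $(E_1)$ and $(E_5)$ hold by construction. Theorem \ref{thm:main}(a), applied to $P_n$, gives $(E_2)$ and $(E_4)$. For $(E_3)$, sample from the auto-calibrated law in Appendix \ref{app:scale}. The forecasts are pairwise distinct and are not point masses, so $P_n$ is not auto-calibrated and $\MCBbar_k > 0$. By Theorem \ref{thm:main}(c), $\MCBbar_k \to 0$, whereas $\Sbar \to 1/6$.
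\end{proof}

\subsection{Computational implementation}

The average at \eqref{eq:Rbar} can be evaluated by simulation. A draw involves at most $k(1 + \log n)$ distinct anchors on average, and each anchor requires $n$ distances. For given $(z,\alpha)$, the infimum at \eqref{eq:r} is found in $\mathcal{O}(n \log n)$ operations, by sorting each cell according to $F_i(z)$ and to $F_i^{-1}(\alpha)$ and forming cumulative sums. Every single draw yields an exact decomposition with nonnegative components (Lemma \ref{lem:partition}), and so does the mean over $B$ draws. Its Monte Carlo standard error is at most $\UNCbar_0 / (2\sqrt{B})$. No bandwidth is involved, and the partitions do not depend on the unit of measurement.

\section{Population level analysis} \label{sec:population}

\subsection{Population level decomposition}

Let $X_1, X_2, \dots$ be independent with law $\mu$ and independent of $(F,Y)$. Define
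\[
R^{[m]} = \E\, R\big(P; \pi(X_1, \dots, X_m)\big), \qquad R_k = \sum_{m \ge k} \frac{k}{m(m+1)} \, R^{[m]},
\]
and let $\MCB_k$ and $\DSC_k$ be given by \eqref{eq:components}. For $P = P_n$ we recover \eqref{eq:Rbar}. The proofs for this section are in Appendix \ref{app:population}.

\subsection{Properties of the decomposition}

Our main theorem provides the equality conditions that Theorem 4.4 of \citet{AWGZ} provides for the degenerate Candille--Talagrand decomposition only, and it adds sampling guarantees. Let
\[
J = \int \min\{F_\mg(z), 1 - F_\mg(z)\}^{1/2} \diff z, \qquad \sigma^2 = \mathrm{Var}\big(\crps(F,Y)\big).
\]
The constant $J$ is finite if $\E|Y|^{2+\delta} < \infty$ for some $\delta > 0$.

\begin{thm} \label{thm:main}
Under Assumption \ref{assump}, the stratification-based decomposition is exact and has the following properties.
\begin{itemize}
\item[(a)] For every $k \in \N$,
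\begin{itemize}
\item $\MCB_k \ge 0$, with equality if, and only if, $F$ is auto-calibrated;
\item $\DSC_k \ge 0$, with equality if, and only if, $F$ and $Y$ are independent.
\end{itemize}
\item[(b)] For every $k \in \N$, $\MCB_\CT \ge \MCB_k \ge \max\{\MCB_\BS, \MCB_\QS\}$. Moreover, $\MCB_k \to \MCB_\CT$ and $\DSC_k \to \DSC_\CT$ as $k \to \infty$.
\item[(c)] Almost surely, $\MCBbar_k - \MCB_k \to 0$ and $\DSCbar_k - \DSC_k \to 0$ as $n \to \infty$, uniformly in $k \le \lceil n^{1/5} \rceil$. For fixed $k$, this also holds if the data form a stationary, absolutely regular ($\beta$-mixing) sequence with marginal law $P$.
\item[(d)] For all $k, n \in \N$,
\[
\E \big| \MCBbar_k - \MCB_k \big| \le \frac{116\,kJ + \sigma}{\sqrt{n}}, \qquad
\E \big| \DSCbar_k - \DSC_k \big| \le \frac{117\,kJ}{\sqrt{n}}.
\]
\end{itemize}
\end{thm}

In particular, $(E_3)$ is compatible with $(P_3)$ for auto-calibration. One may further ask for the numerical values of the Candille--Talagrand components. Let $N$ be the number of points in the support of $\mu$. Define $R_* = R_k$ with $k = \lceil N^{1/5} \rceil$ if $N$ is finite, and $R_* = \lim_k R_k$ otherwise. In the empirical version, $N$ is the number of distinct forecasts.

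\begin{cor} \label{cor:CT}
Under Assumption \ref{assump} the following statements are true.
\begin{itemize}
\item[(a)] With $k_n = \lceil n^{1/5} \rceil$, almost surely $\MCBbar_{k_n} \to \MCB_\CT$ and $\DSCbar_{k_n} \to \DSC_\CT$.
\item[(b)] The decomposition defined by $R_*$ satisfies $(E_1), \dots, (E_5)$ and $(P_1), \dots, (P_5)$, with $(P_3)$ for auto-calibration, and it is strongly consistent for every $P$. It equals the Candille--Talagrand decomposition whenever $\mu$ has infinite support.
\end{itemize}
\end{cor}

The restriction in the last sentence cannot simply be dropped, because a decomposition that agrees with the Candille--Talagrand decomposition at all empirical laws is degenerate.

For the remaining results, let $\MM$ be the class of laws $P$ under which $Y$ and $F$ are concentrated on $[0,1]$. Other compact intervals are covered by rescaling. The next proposition shows that miscalibration is hardly overstated, and that the reported amount can be realized on new data by proper cdfs, even though \eqref{eq:r} treats each pair $(z,\alpha)$ separately.

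\begin{prop} \label{prop:finite}
Let $P \in \MM$ and $k \in \N$.
\begin{itemize}
\item[(a)] It holds that
\[
\E \big( \MCBbar_k - \MCB_\CT \big)_+ \le \Big( \frac{\MCB_\CT}{n} \Big)^{1/2} + 3 \Big( \frac{k \log (3n)}{n} \Big)^{2/3}.
\]
The bound with $k = \lceil n^{1/5} \rceil$, which is $\mathcal{O}(n^{-1/2})$, also holds for $\MCBbar_*$.
\item[(b)] There is a map $\hat\Gamma : \PR \to \PR$, determined by the data, such that $\frac1n \sum_i \crps(\hat\Gamma(F_i),Y_i) \le \Rbar_k$ and
\[
\E \Big( \int \crps(\hat\Gamma(G),y) \diff P(G,y) - \Rbar_k \Big)_+ \le 56 \sqrt{k/n}.
\]
\end{itemize}
\end{prop}

\subsection{Distance to auto-calibration}

Property $(P_3)$ is most useful if it is stable, in that a small miscalibration component implies near auto-calibration. In analogy to the lower distance to calibration of \citet{BGHN}, let
\[
\DIST(P) = \inf \E\, d(F,G)^2,
\]
where $G$ ranges over the auto-calibrated forecasts for $Y$ on extensions of the probability space. Let $\rho_\ell = \E \min_{j \le \ell} d(F,X_j)^2$ denote the error in approximating the forecast by $\ell$ anchors.

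\begin{thm} \label{thm:dist}
Under Assumption \ref{assump}, $\DIST(P) \le \rho_\ell + \ell \, \MCB_k(P)$ for all $k, \ell \in \N$. There is an absolute constant $c_1$ such that, for all $k \in \N$ and $t \in (0,1)$,
\begin{equation} \label{eq:modulus}
\sup \big\{ \DIST(P) : P \in \MM, \ \MCB_k(P) \le t \big\} \le \frac{c_1}{\log^2(1/t)}.
\end{equation}
\end{thm}

The first bound adapts to the complexity of the forecasts. If $\rho_\ell$ decays like $\ell^{-2/b}$, as is typical of a family with $b$ parameters, then $\DIST$ is at most of order $\MCB_k^{2/(b+2)}$. By the example in Appendix \ref{app:blind}, nothing like \eqref{eq:modulus} holds for $\MCB_\ISO$, $\MCB_\BS$, or $\MCB_\QS$.

\subsection{Optimality}

Consider any functional $M$ on $\MM$ with $0 \le M \le \MCB_\CT$. By \eqref{eq:pythagoras}, this covers every nonnegative miscalibration component that arises from a recalibration of $F$. Let
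\[
\epsilon_n(M) = \inf_T \sup_{P \in \MM} \E\, |T - M(P)|,
\]
where $T$ ranges over all estimators based on $n$ observations. Theorem \ref{thm:main}(d) shows that $\epsilon_n(\MCB_k) \le 117 k / \sqrt{n}$.

\begin{thm} \label{thm:opt}
Let $0 \le M \le \MCB_\CT$ on $\MM$.
\begin{itemize}
\item[(a)] If the decomposition with components $M$ and $\UNC_0$ satisfies $(P_4)$, then $\epsilon_n(M) \ge 1/(16\sqrt{n})$.
\item[(b)] If $\epsilon_n(M) = \mathcal{O}(n^{-\gamma})$ for some $\gamma > 0$, then there is a constant $c_2 > 0$ such that, for all small $t > 0$,
\[
\sup \big\{ \DIST(P) : P \in \MM, \ M(P) \le t \big\} \ge \frac{c_2}{\log^2(1/t)}.
\]
\item[(c)] If $\epsilon_n(M) \to 0$, then $\inf \{ M(P) : P \in \MM, \ \MCB_\ISO(P) \ge 1/9 \} = 0$.
\item[(d)] If $\epsilon_n(M) \to 0$, then for some $P \in \MM$ there is no map $\Gamma$ such that $\Gamma(F)$ is auto-calibrated and $M(P) = \E\,\crps(F,Y) - \E\,\crps(\Gamma(F),Y)$.
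\end{itemize}
\end{thm}

By parts (a) and (b), $\MCB_1$ attains the best possible rate and the best possible modulus simultaneously, up to constants. By part (c), $\MCB_\ISO$ cannot be added to the lower bounds in Theorem \ref{thm:main}(b), even with a constant factor. Part (c) also shows that neither $\MCB_\ISO$ nor $\MCB_\CT$ can be estimated uniformly, so Corollary \ref{cor:CT} admits no uniform two-sided rate.

Part (d) gives a sense in which the conflict between $(E_3)$ and $(P_3)$ is real. If one insists that the recalibrated forecast be an auto-calibrated function of $F$, then uniform estimation is impossible. The proof is topological and needs only three possible outcomes. It fails for two outcomes, where isotonic regression does have this property.

\section{Discussion} \label{sec:discussion}

A decomposition of the mean crps can characterize auto-calibration and still be estimated at the parametric rate. For fixed $k$, the price is that $\MCB_k$ may capture only a part of $\MCB_\CT$. For growing $k$, all of $\MCB_\CT$ is captured in the limit, and the price is the loss of a uniform rate. Theorem \ref{thm:opt} shows that one of the two prices must be paid.

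Our results are theoretical, and we have not studied the method on real data. The weights at \eqref{eq:K} and the exponent $1/5$ are conventions that make the proofs work, and the numerical constants are too large to give useful confidence intervals at common sample sizes. For dependent data we have proved consistency but no rate. Limit laws, which would permit tests in the manner of \citet{DP}, remain open.

\appendix

\section{Proofs for Section \ref{sec:previous}} \label{app:ISO}

We write $Pf = \int f \diff P$, $p(z) = F_\mg(z)$, and $p_n(z) = P_n \xi_z$. The following lemma lets us prove limit theorems for one pair $(z,\alpha)$ at a time.

\begin{lem} \label{lem:integrate}
Let the data be stationary and ergodic with marginal law $P$. Then $\Sbar \to \E\,\crps(F,Y)$ and $\UNCbar_0 \to \UNC_0$ almost surely. Suppose that $\delta_n(z,\alpha)$ is jointly measurable in the data and in $(z,\alpha)$, that $0 \le \delta_n(z,\alpha) \le u_\alpha(p_n(z)) + u_\alpha(p(z))$, and that $\delta_n(z,\alpha) \to 0$ almost surely for each $(z,\alpha)$. Then $\iint \delta_n \diff\alpha \diff z \to 0$ almost surely.
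\end{lem}

\begin{proof}
By the ergodic theorem and Fubini's theorem, almost surely $\Sbar$ converges, $p_n \to p$ almost everywhere, and the integrals $\int_{-\infty}^0 p_n \diff z$ and $\int_0^\infty (1-p_n) \diff z$ converge to their finite population values. Scheff\'e's lemma gives $\int |p_n - p| \diff z \to 0$, and hence $\UNCbar_0 \to \UNC_0$. So the upper bounds for $\delta_n$ converge almost everywhere, and their integrals converge to the integral of the limit. By Fubini's theorem, almost surely $\delta_n \to 0$ almost everywhere. The generalized dominated convergence theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ISO}]
We first show that (i) implies (ii). Call $A \subseteq \PR$ a lower set if $G \in A$ and $H \st G$ imply $H \in A$. Let $g_z$ be the value at $z$ of the isotonic conditional cdf. By its definition \citep[Section 2]{ICL}, $g_z$ is a decreasing function of $F$, $\E(\xi_z \mid g_z) = g_z$, and $\E[\xi_z \one_A(F)] \le \E[g_z \one_A(F)]$ for all Borel lower sets $A$. For such sets,
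\[
\E[(\xi_z - \alpha) \one_A(F)] \le \E (g_z - \alpha)_+ = \E[(\xi_z - \alpha) \one\{g_z \ge \alpha\}].
\]
Since $e_\alpha(a,\xi) = (1-\alpha)\xi - (\xi - \alpha)a$, we obtain from \eqref{eq:BS} that
\begin{equation} \label{eq:RISO}
R_\ISO = 2 \iint \inf_{A \text{ lower}} \E\, e_\alpha(\one_A(F), \xi_z) \diff\alpha \diff z,
\end{equation}
and likewise for $P_n$. Fix $(z,\alpha)$ and put $w = \xi_z - \alpha$. By Lemma \ref{lem:integrate}, it suffices to show that $v_n = \sup_A P_n(w \one_A)$ converges almost surely to $v = \sup_A P(w \one_A)$, where $A$ ranges over the Borel lower sets. The law of large numbers gives $\liminf v_n \ge v$.

For the upper bound, regard $P$ as a measure on the Polish space $L^2(\R) \times \R$, and let $\kappa((G,y),(G',y')) = \one\{G' \st G\}$. Choose bounded continuous functions with $w_j \to w$ in $L^1(P)$ and $\kappa_j \to \kappa$ in $L^1(P \otimes P)$. Almost surely, $P_n \to P$ weakly and, by the strong laws for means and $U$-statistics,
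\begin{equation} \label{eq:approx}
P_n |w - w_j| \to P|w - w_j|, \qquad (P_n \otimes P_n) |\kappa - \kappa_j| \to (P \otimes P) |\kappa - \kappa_j| \qquad \text{for all } j.
\end{equation}
Fix such a realization. Let $A_n$ attain $v_n$, and let $\lambda_n = \one_{A_n} P_n$. As $\lambda_n \le P_n$, these measures are tight. Pass to a subsequence along which $v_n$ tends to its upper limit and $\lambda_n$ converges weakly. The limit is $hP$ for some Borel function $0 \le h \le 1$, and $\lambda_n \otimes (P_n - \lambda_n)$ converges weakly to $hP \otimes (1-h)P$. By \eqref{eq:approx}, the integrals of $w$ and of $\kappa$ converge as well. Thus $v_n \to P(wh)$. The integral of $\kappa$ with respect to $\lambda_n \otimes (P_n - \lambda_n)$ is zero, because $A_n$ is a lower set. With $\eta(F) = \E(h(F,Y) \mid F)$ we conclude that
\begin{equation} \label{eq:aelower}
\E \big[ \one\{F' \st F\} \, \eta(F) \, (1 - \eta(F')) \big] = 0.
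\end{equation}

If $\{0 < \eta < 1\}$ had positive measure, it would be an essential antichain by \eqref{eq:aelower}. Hence $h = \one_D(F)$ almost surely, where $D = \{\eta = 1\}$. Consider the Borel lower set
\[
D^* = \big\{ G : \mu\{H \in D : G \st H\} > 0 \big\}.
\]
By \eqref{eq:aelower} and Fubini's theorem, $\mu(D^* \setminus D) = 0$. For each $G \in D \setminus D^*$, the elements of $D$ above $G$ form a null set. So $D \setminus D^*$ is null too, as it would otherwise be an essential antichain. Therefore $P(wh) = P(w \one_{D^*}) \le v$, as required.

Statement (ii) implies (iii), since $\MCB_\ISO = 0$ under auto-calibration.

Finally, let $C$ be an essential antichain and let $P$ be auto-calibrated. Put $I = \{i \le n : F_i \in C\}$, and let $L$ be the set of $i \le n$ such that $F_i \st F_j$ for some $j \in I \setminus \{i\}$. Almost surely $L \cap I = \emptyset$. We claim that $F_l \st F_i$ with $i \in L \cup I$ and $l \ne i$ implies $l \in L$. For $i \in I$ this is the definition. For $i \in L$ we have $F_l \st F_i \st F_j$ with $j \in I$, and $l = j$ would give $F_i = F_j \in C$, which is excluded. The claim follows.

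Let $\xi_{i,z} = \one\{Y_i \le z\}$ and $B_z = L \cup \{i \in I : \xi_{i,z} = 1\}$. By the claim, the vector with entries $F_i(z) + t \one\{i \in B_z\}$ is decreasing with respect to $\st$ for all $t \ge 0$. At each threshold, IDR is the least squares fit among all decreasing vectors. Therefore,
\[
\MCBbar_\ISO \ge \int \sup_{t \ge 0} \big( 2t\,b_n(z) - t^2 \big) \diff z = \int b_n(z)_+^2 \diff z,
\]
where
\[
b_n(z) = \frac1n \sum_{i \in L} (\xi_{i,z} - F_i(z)) + \frac1n \sum_{i \in I} \xi_{i,z} (1 - F_i(z)).
\]
Given the forecasts, $L$ is fixed and the terms of the first sum are independent and centered. The second term is a sample mean with expectation $b(z) = \E[\one_C(F) F(z)(1 - F(z))]$. Hence $\E (b_n(z) - b(z))^2 \le 4/n$, and $\int_{-a}^a (b_n)_+^2 \diff z \to \int_{-a}^a b^2 \diff z$ in probability for every $a > 0$. If $b$ vanished almost everywhere, almost all elements of $C$ would be point masses. These are totally ordered, which contradicts the choice of $C$. So (iii) fails.
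\end{proof}

\section{Proofs for Section \ref{sec:population}} \label{app:population}

\subsection{Population properties}

For a finite Borel partition $\pi$, let $F_\pi$ and $Q_\pi$ be the conditional means of $F$ and $Q$ given the cell that contains $F$. Then $Q_\pi$ is the conditional law of $Y$ given this cell, so it is an auto-calibrated forecast.

\begin{lem} \label{lem:partition}
For every finite Borel partition $\pi$,
\begin{align}
R_\CT \le R(P;\pi) & \le \min\{R_\BS, R_\QS\} \le \min\{\E\,\crps(F,Y), \UNC_0\}, \label{eq:sandwich} \\
R(P;\pi) & \le R_\CT + \E\, d(Q,Q_\pi)^2, \label{eq:const} \\
R(P;\pi) & \le \E\,\crps(F,Y) - \E\, d(F_\pi,Q_\pi)^2. \label{eq:shift}
\end{align}
\end{lem}

\begin{proof}
Conditioning on $F$ gives $r_{z,\alpha}(P;\pi) \ge \E\, u_\alpha(Q(z))$. Hence $R(P;\pi) \ge \E \int Q(1-Q) \diff z = R_\CT$.

Suppose that $g \in [0,1]$ is an increasing function of $F(z)$ on each cell. Then $\{g \ge \alpha\}$ has the form $\{F(z) \ge \beta\}$ or $\{F(z) > \beta\}$ on each cell, and \eqref{eq:BS} gives
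\begin{equation} \label{eq:admissible}
2 \int_0^1 r_{z,\alpha}(P;\pi) \diff\alpha \le \E (g - \xi_z)^2.
\end{equation}
This remains true for real-valued $g$, since truncation to $[0,1]$ reduces the right side. Taking for $g$ the isotonic regression of $\xi_z$ on $F(z)$ yields $R(P;\pi) \le R_\BS$. Similarly, if $\varphi$ is increasing, then $\{\varphi(F^{-1}(\alpha)) \le z\}$ is of the form $\{F^{-1}(\alpha) \le t\} = \{F(t) \ge \alpha\}$ or is a monotone limit of such sets. So \eqref{eq:QS} yields $R(P;\pi) \le R_\QS$. The last inequality in \eqref{eq:sandwich} holds because the identity and the constants are increasing functions.

The choice $g = Q_\pi(z)$ in \eqref{eq:admissible} and the identity \eqref{eq:pythagoras} give \eqref{eq:const}. The choice $g = F(z) + Q_\pi(z) - F_\pi(z)$ has $\E(g - \xi_z)^2 = \E(F(z) - \xi_z)^2 - \E(Q_\pi(z) - F_\pi(z))^2$, which gives \eqref{eq:shift}.
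\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
We first show that $R^{[m]} \to R_\CT$. Regard $Q$ as a function of $F$ with values in $L^2(\R)$. It is square integrable, since $\E\, d(Q,\one_{[0,\infty)})^2 \le \E|Y|$. Given $\delta > 0$, choose a bounded continuous map $\psi : \PR \to L^2(\R)$ with $\E \|Q - \psi(F)\|^2 \le \delta$. Let $X_{(m)}$ be the anchor nearest to $F$ among $X_1, \dots, X_m$. By separability, $F$ lies in the support of $\mu$ almost surely, and hence $X_{(m)} \to F$ almost surely. Given the anchors, $\psi(X_{(m)})$ is constant on cells, and $Q_\pi$ is the best approximation to $Q$ of this kind. So \eqref{eq:const} gives
\[
0 \le R^{[m]} - R_\CT \le \E \|Q - \psi(X_{(m)})\|^2 \le 2\delta + 2\, \E \|\psi(F) - \psi(X_{(m)})\|^2,
\]
and the last term tends to zero by dominated convergence.

Now $R_k$ is a convex combination of the $R^{[m]}$ with $m \ge k$, in which all weights are positive. Together with \eqref{eq:sandwich}, this proves (b) and the nonnegativity in (a). If $\MCB_k = 0$, then $R^{[m]} = \E\,\crps(F,Y)$ for all $m \ge k$, and letting $m \to \infty$ gives $\MCB_\CT = 0$. The converse follows from $0 \le \MCB_k \le \MCB_\CT$. The same argument with $\UNC_0$ in place of $\E\,\crps(F,Y)$ shows that $\DSC_k = 0$ if, and only if, $\DSC_\CT = 0$.
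\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
For fixed anchors, orthogonality and \eqref{eq:shift} give
\[
\DIST(P) \le \E\, d(F,Q_\pi)^2 \le \E\, d(F,F_\pi)^2 + \E\,\crps(F,Y) - R(P;\pi).
\]
The cell mean $F_\pi$ approximates $F$ in mean square at least as well as the nearest anchor. Averaging over the anchors, we get $\DIST(P) \le \rho_\ell + \E\,\crps(F,Y) - R^{[m]}$ for all $m \ge \ell$. The differences $\E\,\crps(F,Y) - R^{[m]}$ are nonnegative, their mean under \eqref{eq:K} is $\MCB_k$, and $\prob(K \ge \ell) \ge 1/\ell$. So one of those with $m \ge \ell$ is at most $\ell\,\MCB_k$, which proves the first claim.

The monotone functions from $[0,1]$ to $[0,1]$ have $L^2$ entropy of order at most $1/\delta$ at scale $\delta$ \citep[Theorem 2.7.5]{VW}. So there is a constant $c$ such that, for all $\delta > 0$, the cdfs on $[0,1]$ can be partitioned into at most $e^{c/\delta}$ Borel sets $B$ of diameter at most $\delta$. Since $d \le 1$ on this class,
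\[
\rho_\ell \le \delta^2 + \sum_B \mu(B)(1 - \mu(B))^\ell \le \delta^2 + e^{c/\delta}/\ell.
\]
If $\MCB_k \le t$, take $\ell = \lceil t^{-1/2} \rceil$ and $\delta = 4c/\log(1/t)$. Then $\DIST(P) \le \delta^2 + t^{1/4} + 2t^{1/2}$, which implies \eqref{eq:modulus}.
\end{proof}

\subsection{Sampling properties}

\begin{lem} \label{lem:chain}
Let $S$ be an event and $T$ a real random variable, both determined by $(F,Y)$. Let $A$ range over $\emptyset$ and the events $S \cap \{T \le t\}$ and $S \cap \{T < t\}$, $t \in \R$. Then, for $c \ge 0$,
\[
\E \sup_A |P_n(A) - P(A)| \le 3 \sqrt{P(S)/n}, \qquad \E \sup_A \big[ \min\{P(A),c\} - P_n(A) \big] \le 3\sqrt{c/n}.
\]
\end{lem}

\begin{proof}
Redefine $T = \infty$ outside $S$, and let $V$ be the randomized probability integral transform of $T$. Then $V$ is uniform and $\{V < P(A)\} \subseteq A \subseteq \{V \le P(A)\}$. Let $H_n$ be the empirical cdf of the corresponding uniform sample. The two suprema are at most $\sup_{x \le c} |H_n(x) - x|$, where $x \in [0,1]$ and $c = P(S)$ in the first case. For $c \le 1/2$, Doob's $L^2$ inequality for the martingale $(H_n(x) - x)/(1-x)$ bounds the expectation by $2\sqrt{2c/n}$. For $c > 1/2$, the inequality $\prob(\sup_x |H_n(x) - x| > \delta) \le 2e^{-2n\delta^2}$ of \citet{Massart} bounds it by $1.26/\sqrt{n}$. Both bounds are at most $3\sqrt{c/n}$.
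\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c) and (d)]
Fix $(z,\alpha)$, drop it from the notation, and let $q = \min\{p, 1-p\}$. Let $r^{[m]}(P) = \E\, r(P;\pi(X_1, \dots, X_m))$, and let $r_k(P)$ be the mean of $r^{[m]}(P)$ under \eqref{eq:K}. Then $R_k = 2\iint r_k(P)$ and $\Rbar_k = 2 \iint r_k(P_n)$. Note that $0 \le r(P;\pi) \le u_\alpha(p) \le q$.

\textit{Step 1: A fixed partition.} Let $\pi$ have at most $m$ cells. We claim that
\begin{equation} \label{eq:fixed}
\E\, |r(P_n;\pi) - r(P;\pi)| \le 25 \sqrt{mq/n}.
\end{equation}
The two chains in $\DD_{z,\alpha}$, and the chains of their complements, have the form in Lemma \ref{lem:chain} with $T = \pm F(z)$ or $T = \pm F^{-1}(\alpha)$. Since $e_\alpha(a,\xi) = e_{1-\alpha}(1-a,1-\xi)$, we may therefore assume that $q = p$.

Let $\nu(A) = P(\xi = 1, F \in A)$, and let $\nu_n$ and $\mu_n$ be the empirical versions of $\nu$ and $\mu$. Then $r(P;\pi) = (1-\alpha)p - v$, where $v = \sup_{A \in \A(\pi)} [\nu(A) - \alpha\mu(A)]$, and likewise for $P_n$ with $v_n$. Fix a cell $C$ and one of the two chains, augmented by $\emptyset$. Let $v'$ and $v_n'$ be the corresponding suprema over the sets $A = C \cap D$ with $D$ in this chain. For these sets, $\nu(A) - v' \le \min\{\alpha\mu(A), \nu(C)\}$, and so
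\[
\nu_n(A) - \alpha\mu_n(A) - v' \le \big[ \nu_n(A) - \nu(A) \big] + \alpha \big[ \min\{\mu(A), \nu(C)/\alpha\} - \mu_n(A) \big].
\]
Lemma \ref{lem:chain} gives $\E (v_n' - v')_+ \le 6\sqrt{\nu(C)/n}$. Now $v$ is the sum over the cells of the larger of two values $v'$, and $\sum_C \nu(C) = p$. The Cauchy--Schwarz inequality yields $\E(v_n - v)_+ \le 12\sqrt{mp/n}$. As $\E\, v_n \ge v$, we have $\E|v_n - v| \le 2\,\E(v_n - v)_+$. Adding $\E|p_n - p| \le \sqrt{p/n}$ proves \eqref{eq:fixed}.

\textit{Step 2: Anchors from the sample.} For a tuple $I = (i_1, \dots, i_m)$, let $\pi_I = \pi(F_{i_1}, \dots, F_{i_m})$. Replace the observations with indices in $I$ by fresh copies. The resulting empirical law $P_n'$ is independent of $\pi_I$, so \eqref{eq:fixed} applies to it. The difference $|r(P_n;\pi_I) - r(P_n';\pi_I)|$ is at most $m/n$ and has mean at most $2q$, so its mean is at most $\sqrt{2mq/n}$. Hence
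\[
\E\, |r^{[m]}(P_n) - V_n| \le 27\sqrt{mq/n}, \qquad \text{where } V_n = n^{-m} \sum_I r(P;\pi_I).
\]
This $V$-statistic has a kernel with values in $[0,q]$. For $m \le n$, it differs by at most $q \min\{1, m^2/n\}$ from the associated $U$-statistic, which has mean $r^{[m]}(P)$ and variance at most $q^2 m/n$. Therefore,
\begin{equation} \label{eq:m}
\E\, |r^{[m]}(P_n) - r^{[m]}(P)| \le \sqrt{q} \, \big( 28\sqrt{m/n} + \min\{1, m^2/n\} \big).
\end{equation}
This also holds for $m > n$, because $|V_n - r^{[m]}(P)| \le q$.

\textit{Step 3: Part (d).} We may take $K = \lfloor k/U \rfloor$ with $U$ standard uniform. Then $\E\sqrt{K} \le 2\sqrt{k}$ and $\E \min\{1, K^2/n\} \le 2k/\sqrt{n}$. By \eqref{eq:m}, $\E|r_k(P_n) - r_k(P)| \le 58k\sqrt{q/n}$, and integration gives $\E|\Rbar_k - R_k| \le 116\,kJ/\sqrt{n}$. It remains to add $\E|\Sbar - \E\,\crps(F,Y)| \le \sigma/\sqrt{n}$ or $\E|\UNCbar_0 - \UNC_0| \le \int \E|p_n - p| \diff z \le J/\sqrt{n}$.

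\textit{Step 4: Part (c) for independent data.} A given index occurs in a fraction at most $m/n$ of the tuples $I$. So changing one observation changes $r^{[m]}(P_n)$ by at most $(m+1)/n$. For $m \le n^{1/4}$, the bounded differences inequality shows that $r^{[m]}(P_n)$ deviates from its mean by more than $\delta$ with probability at most $2\exp(-\delta^2\sqrt{n}/2)$. By \eqref{eq:m}, a union bound, and the Borel--Cantelli lemma,
\[
\max_{m \le n^{1/4}} |r^{[m]}(P_n) - r^{[m]}(P)| \to 0 \quad \text{almost surely}.
\]
Moreover, $\prob(K > n^{1/4}) \le k n^{-1/4} \to 0$ uniformly in $k \le \lceil n^{1/5} \rceil$. Hence the maximum of $|r_k(P_n) - r_k(P)|$ over these $k$ tends to zero almost surely, and Lemma \ref{lem:integrate} applies.

\textit{Step 5: Part (c) for dependent data.} For a stationary, absolutely regular sequence, a $U$-statistic with a bounded measurable kernel converges almost surely to the integral of the kernel under the product of the marginals \citep[Theorem U]{Aaronson}. The same then holds for $V$-statistics. Fix $m$ and $\delta > 0$. As in the proof of the Glivenko--Cantelli theorem, there is a finite family $\mathcal{B}$ of Borel sets such that every $D \in \DD_{z,\alpha}$ satisfies $B \subseteq D \subseteq B'$ and $\mu(B' \setminus B) \le \delta$ for some $B, B' \in \mathcal{B}$. If $C_{I,j}$ is the $j$th cell of $\pi_I$, then
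\[
|r(P_n;\pi_I) - r(P;\pi_I)| \le |p_n - p| + 2m\delta + \sum_{j \le m} \sum_{B \in \mathcal{B}} \sum_{g \in \{1,\xi\}} \big| (P_n - P)(g \one_{B \cap C_{I,j}}) \big|.
\]
For each term of the sum, the average of its square over $I$ is a $V$-statistic of order $m+2$, whose kernel is bounded and integrates to zero. It therefore tends to zero almost surely. Since also $V_n \to r^{[m]}(P)$ and $\delta$ is arbitrary, $r^{[m]}(P_n) \to r^{[m]}(P)$ almost surely for all $m$. Thus $r_k(P_n) \to r_k(P)$, and Lemma \ref{lem:integrate} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CT}]
Part (a) follows from parts (b) and (c) of Theorem \ref{thm:main}. The number of distinct forecasts in the sample is at most $n$. Almost surely, it tends to infinity if $N = \infty$, and it eventually equals $N$ otherwise. So the same two parts give $\Rbar_* \to R_*$, and $R_* = R_\CT$ if $N = \infty$. The desiderata follow from Theorem \ref{thm:main}(a), from \eqref{eq:pythagoras}, and from the argument for Proposition \ref{prop:empirical}.
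\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Only thresholds $z \in [0,1)$ contribute. For part (a), condition on the forecasts and fix $m$ anchors among them, with partition $\pi$. Let $Q_i$ be the conditional cdf of $Y_i$ given $F_i$. Fix $(z,\alpha)$, and put $\theta_i = Q_i(z)$ and $a_i^* = \one\{\theta_i \ge \alpha\}$. The gain of a decision vector $a \in \{0,1\}^n$ over $a^*$, in terms of the summed elementary score, is $Z(a) = \sum_i (\xi_{i,z} - \alpha)(a_i - a_i^*)$. Hoeffding's lemma gives, for $t > 0$,
\[
\log \E\, e^{tZ(a)} \le \sum_i |a_i - a_i^*| \Big( \frac{t^2}{8} - t|\theta_i - \alpha| \Big) \le t \sum_i \Big( \frac{t}{8} - |\theta_i - \alpha| \Big)_+.
\]
The class $\A_{z,\alpha}(\pi)$ induces at most $(2n)^m$ decision vectors, and together with $a^*$ there are at most $(3n)^m$. The maximum over them satisfies
\[
\E \max_a Z(a)_+ \le \frac{m \log(3n)}{t} + \sum_i \Big( \frac{t}{8} - |\theta_i - \alpha| \Big)_+.
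\]
Multiply by $2/n$ and integrate over $(z,\alpha)$. With $x = m\log(3n)/n$ and $t = 4x^{1/3}$, we obtain
\[
\E \Big( \frac1n \sum_i \crps(Q_i,Y_i) - R(P_n;\pi) \Big)_+ \le \frac{2x}{t} + \frac{t^2}{32} = x^{2/3}.
\]
Averaging over the anchors and using $\E K^{2/3} \le 3k^{2/3}$ gives the second term in the bound. Because of the conditioning, $k$ may depend on the forecasts, as it does for $\MCBbar_*$. The variable $\crps(F,Y) - \crps(Q,Y)$ has mean $\MCB_\CT$ and absolute value at most $2d(F,Q)$, so its variance is at most $4\,\MCB_\CT$. The positive part of its centered sample mean therefore has expectation at most $(\MCB_\CT/n)^{1/2}$, which is the first term.

For part (b), let $\hat A_{z,\alpha,\pi} \in \A_{z,\alpha}(\pi)$ attain $r_{z,\alpha}(P_n;\pi)$. For a measurable choice, take in each cell the first minimizer in the list of the sets $\emptyset$, $\{G : G(z) \ge F_i(z)\}$, and $\{G : G(F_i^{-1}(\alpha)) \ge \alpha\}$, $i \le n$. Let $\E_\pi$ denote the average over partitions at \eqref{eq:Rbar}, and put $H_G(z) = \E_\pi \int_0^1 \one\{G \in \hat A_{z,\alpha,\pi}\} \diff\alpha$. A function $f : (0,1) \to [0,1]$ with integral $h$ satisfies $2\int \alpha f \diff\alpha \ge h^2$ and $2\int (1-\alpha)(1-f) \diff\alpha \ge (1-h)^2$. Hence, for $\xi \in \{0,1\}$,
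\[
(H_G(z) - \xi)^2 \le 2\, \E_\pi \int_0^1 e_\alpha\big(\one\{G \in \hat A_{z,\alpha,\pi}\}, \xi\big) \diff\alpha.
\]
Let $\hat\Gamma(G)$ be the projection of $H_G$ in $L^2[0,1]$ onto the closed convex set of cdfs. The projection does not increase the distance to $\one\{y \le \cdot\}$ for any $y \in [0,1]$. Integration with respect to $z$ and $P_n$ proves the first claim. Integration with respect to $z$ and $P$ bounds the score on new data by $\Rbar_k + 2\,\E_\pi \int_0^1\!\int_0^1 \Delta \diff\alpha \diff z$, where
\[
\Delta = \sup_{A \in \A_{z,\alpha}(\pi)} \big| (P_n - P)\, e_\alpha(\one_A, \xi_z) \big|.
\]
We have $e_\alpha(a,\xi) = (1-\alpha)\xi - a\xi + \alpha a$. For a fixed partition with $m$ cells, the first bound in Lemma \ref{lem:chain} therefore gives $\E\Delta \le n^{-1/2} + 12 \sum_C \sqrt{\mu(C)/n} \le 13\sqrt{m/n}$. Replacing the anchors' observations as in Step 2 adds at most $\min\{1, m/n\} \le \sqrt{m/n}$. The claim follows from $\E\sqrt{K} \le 2\sqrt{k}$.
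\end{proof}

\subsection{Optimality}

For distinct, finitely supported forecasts $G_1, \dots, G_N$ on $[0,1]$ and $y \in [0,1]^N$, let $P_y$ be the uniform law on the pairs $(G_i,y_i)$.

\begin{lem} \label{lem:birthday}
Let $0 \le M \le \MCB_\CT$. For every $n$ there is a vector $y$, with each $y_i$ in the support of $G_i$, such that $M(P_y) \le 2\epsilon_n(M) + n^2/N$.
\end{lem}

\begin{proof}
Let $P_0$ be the auto-calibrated law under which $F$ is uniform on $G_1, \dots, G_N$, so that $M(P_0) = 0$. Draw $y_i$ from $G_i$ independently, and then draw $n$ observations from $P_y$. On the event that no forecast is repeated, this sample has the same law as a sample from $P_0$. The event fails with probability at most $n^2/N$. Consider an estimator $T$ with maximal risk $\epsilon$. As $M \le 1$, we may assume that $0 \le T \le 1$. The mean of $M(P_y)$ is then at most $\epsilon + \E_{P_0} T + n^2/N \le 2\epsilon + n^2/N$. There are finitely many vectors $y$, so we may let $\epsilon \downarrow \epsilon_n(M)$.
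\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For part (a), let $F = \delta_0$ and let $Y$ be Bernoulli with mean $\theta$. By $(P_4)$, $M = \theta - \theta(1-\theta) = \theta^2$. The values for $\theta = 1/2$ and $\theta = 1/2 + 1/(4\sqrt{n})$ differ by at least $1/(4\sqrt{n})$. The laws of the two samples have Kullback--Leibler divergence at most $1/4$, and hence total variation distance at most $1/2$. The two risks of any estimator thus sum to at least $1/(8\sqrt{n})$.

For part (b), let $\ell \ge 8$. By the Varshamov--Gilbert bound \citep[Lemma 2.9]{Tsybakov}, there are $N \ge 2^{\ell/8}$ vectors $\omega \in \{0,1\}^\ell$ with pairwise Hamming distance at least $\ell/8$. To each we assign the cdf on $[0,1]$ with
\[
G(z) = \frac13 + \frac{j - 1 + \omega_j}{3\ell} \qquad \text{for } z \in \Big[ \frac{j-1}{\ell}, \frac{j}{\ell} \Big), \ j = 1, \dots, \ell.
\]
These cdfs $G_1, \dots, G_N$ take values in $[1/3,2/3]$ on $[0,1)$, and their pairwise distances are at least $\delta = (72\ell^2)^{-1/2}$.

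We claim that $\DIST(P_y) \ge \delta^2/24$ for every $y$. Let $H$ be an auto-calibrated forecast for $Y$. Let $S$ be the event that $d(H,G_i) < \delta/2$ for some index $i = i(H)$, which is then unique. On $S$, no atom of $H$ has mass $5/6$ or more, since otherwise $|H - G_i| \ge 1/6 > \delta/2$ throughout $[0,1)$. If $d(F,H) < \delta/2$, then $S$ occurs, $F = G_{i(H)}$, and $Y = y_{i(H)}$. Auto-calibration gives
\[
\prob\big( d(F,H) < \delta/2 \big) \le \E \big[ \one_S \, H(\{y_{i(H)}\}) \big] \le 5/6,
\]
and the claim follows. Lemma \ref{lem:birthday} with $n = \lfloor N^{1/3} \rfloor$ provides a vector $y$ with $M(P_y) \le c\,e^{-c'\ell}$, where $c, c' > 0$ do not depend on $\ell$. Taking $\ell = \lceil \log(c/t)/c' \rceil$ proves (b).

For parts (c) and (d), choose distinct $\theta_1, \dots, \theta_N \in [1/3,1/2]$, where $N \ge 2$, and let
\[
G_i = \theta_i \, \delta_0 + (1 - 2\theta_i) \, \delta_{1/2} + \theta_i \, \delta_1.
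\]
No two of these forecasts are stochastically ordered, and their cdfs take values in $[1/3,2/3]$ on $[0,1)$. Hence, for every $y$,
\begin{equation} \label{eq:ninth}
\MCB_\CT(P_y) = \MCB_\ISO(P_y) = \frac1N \sum_i \crps(G_i,y_i) \ge \frac19.
\end{equation}
Lemma \ref{lem:birthday} with $N = n^3$ proves (c).

Suppose that (d) is false. Let $F$ be uniform on $G_1, \dots, G_N$, and let the conditional laws $Q_1, \dots, Q_N$ range over the distributions on $\{0,1/2,1\}$. This family of joint laws is parametrized by a convex body $\Theta \subset \R^{2N}$. The mean of any estimator is a polynomial on $\Theta$. Since $\epsilon_n(M) \to 0$, the functional $M$ is a uniform limit of polynomials, and so $f = \MCB_\CT - M$ is continuous on $\Theta$.

An auto-calibrated forecast $\Gamma(F)$ equals $Q_\pi$, where $\pi$ is the partition of $\{G_1, \dots, G_N\}$ into the level sets of $\Gamma$. By \eqref{eq:pythagoras}, at each point of $\Theta$ we thus have $f = \E\, d(Q,Q_\pi)^2$ for some $\pi$. Let $W$ be the minimum of $\E\, d(Q,Q_\pi)^2$ over all partitions other than the partition into singletons. Then $W$ is continuous, and at each point either $f = 0$ or $f \ge W$.

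Let $\Theta_0 \subset \Theta$ be the set where $Q_1, \dots, Q_N$ are pairwise distinct. It arises from $\Theta$ by removing finitely many affine subspaces of codimension two, so it is connected and dense. On $\Theta_0$ we have $W > 0$, and so $\{f = 0\} = \{f < W\}$ is both closed and open in $\Theta_0$. This set contains the auto-calibrated law $Q_i = G_i$, at which $0 \le M \le \MCB_\CT = 0$. Hence $f = 0$ on $\Theta_0$, and by continuity on $\Theta$. By \eqref{eq:ninth}, $M(P_y) \ge 1/9$ for all $y \in \{0,1/2,1\}^N$. For $N = n^3$ and large $n$, this contradicts Lemma \ref{lem:birthday}.
\end{proof}

\section{Analytic examples} \label{app:examples}

\subsection{An auto-calibrated scale family} \label{app:scale}

Let $F$ be uniform on $[-\tau,\tau]$, where $\tau$ is standard uniform, and let $Y$ have conditional law $F$. Then $\E\,\crps(F,Y) = \E\tau/3 = 1/6$ and $\MCB_\ISO = 0$. Any two distinct forecasts cross at zero, so $\MCBbar_\ISO = \Sbar \to 1/6$. The tail truncation of \citet[Section 3.2]{AWGZ} does not remove these crossings. In contrast, $\MCBbar_1 \to 0$ almost surely, and $\E\,\MCBbar_1 = \mathcal{O}((\log n / n)^{2/3})$ by Proposition \ref{prop:finite}.

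\subsection{Ensembles with a joint density}

Let $F$ be the empirical cdf of a fixed number of ensemble members whose vector of order statistics has a Lebesgue density. The stochastic order is the componentwise order on these vectors. Consider a set of vectors with positive probability, restricted to where the density is positive. By the Lebesgue density theorem, for almost every point of the set, the part of the set above this point has positive measure. So there is no essential antichain, and the isotonicity-based decomposition is consistent by Theorem \ref{thm:ISO}.

\subsection{Isotonic calibration without auto-calibration} \label{app:blind}

Let the outcome take the values $0$, $1$, and $2$. With equal probability, let the probability vectors of $F$ and $Q$ be
\[
\big( \tfrac12, \tfrac14, \tfrac14 \big) \text{ and } \big( \tfrac12, 0, \tfrac12 \big), \qquad \text{or} \qquad \big( \tfrac14, \tfrac12, \tfrac14 \big) \text{ and } \big( \tfrac14, \tfrac34, 0 \big).
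\]
The first forecast is stochastically smaller than the second. For $z \in [0,1)$ we have $Q(z) = F(z)$. For $z \in [1,2)$, the values $1/2$ and $1$ of $Q(z)$ violate the order constraint and are pooled to $3/4 = F(z)$. Thus $\MCB_\ISO = 0$, whereas $\MCB_\CT = 1/16$. Moreover, $\DIST(P) > 0$. Indeed, truncation lets us restrict $G$ to $[0,2]$, and the identities $\E[\varphi(G)(\psi(Y) - \int \psi \diff G)] = 0$, for bounded Lipschitz functions $\varphi$ and $\psi$, are preserved as $\E\, d(F,G)^2 \to 0$.

If both forecasts occur among the anchors, then $R(P;\pi) = R_\CT$ by \eqref{eq:sandwich} and \eqref{eq:const}. Otherwise there is a single nonempty cell. As $\DD_{z,\alpha}$ consists of lower sets, \eqref{eq:RISO} and \eqref{eq:sandwich} then give $R(P;\pi) = \E\,\crps(F,Y)$. Therefore $\MCB_k = (1 - \E\, 2^{1-K})/16$, which equals $(2\log 2 - 1)/16$ for $k = 1$ and approaches $\MCB_\CT$ geometrically in $k$.

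\end{document}
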